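\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}[thm]
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Int}{\operatorname{int}}

\title{The trace embedding lemma and two-chart atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the trace embedding lemma to build an exotic $\rr^4$ that is an increasing union of link traces. We show that it is the union of two standard copies of $\rr^4$ whose intersection is again a standard $\rr^4$. This answers Problem 4.43(A) in Kirby's list. The same decomposition exists for every contractible open 4-manifold exhausted by 2-handlebodies, a class that includes uncountably many exotic $\rr^4$'s. We also show that, with no condition on the intersection, two standard copies of $\rr^4$ cover every exotic $\rr^4$, and indeed every simply connected open 4-manifold.
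\end{abstract}

\maketitle

\section{Introduction}

In 1982, work of Freedman \cite{freedman} and Donaldson \cite{donaldson} revealed that $\rr^4$ has smooth structures other than the standard one. A short route to such a structure passes through the \emph{zero-trace} $X_0(L)$ of a link $L\subset S^3$, which is built from $B^4$ and one zero-framed 2-handle for each component of $L$. By the \emph{trace embedding lemma}, which goes back to Fox and Milnor \cite{fox-milnor}, $X_0(L)$ embeds smoothly in $S^4$ exactly when $L$ is slice. Hayden and Piccirillo \cite{hp} made the lemma into a method for studying a 4-manifold through the traces it contains. They find a trace around a singular surface, convert it into a slice disk using an ambient 4-sphere, and deduce constraints on the handle structure of the manifold.

In this paper, we make the exchange between traces and slice disks infinitely many times in order to answer a question about atlases. Call an open subset of a smooth 4-manifold a \emph{chart} if it is diffeomorphic to the standard $\rr^4$. Problem~4.43(A) in Kirby's list \cite{kirby} asks whether any exotic $\rr^4$ is the union of two charts. We say that a 4-manifold \emph{splits} if it is the union of two charts whose intersection is also a chart.

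\begin{thm}\label{thm:main}
There is an exotic $\rr^4$ that splits. It is an increasing union of zero-traces, and it contains a smooth copy of the zero-trace of every topologically slice link.
\end{thm}

In other words, there are two smooth embeddings $f,g\colon\rr^4\to\rr^4$ such that an exotic $\rr^4$ results from two standard copies of $\rr^4$ by identifying $f(x)$ in the first with $g(x)$ in the second. The best previous result on Kirby's problem is due to Eli \cite{eli}, who recently expressed certain exotic $\rr^4$'s as unions of two thickened circles.

The splitting in Theorem~\ref{thm:main} comes from the exhaustion by traces. A trace is a union of two 4-balls, one of which is its 0-handle and the other of which contains its 2-handles, and we arrange for these balls to be nested. With some additional algebra, the argument tolerates 1-handles. We say that an open 4-manifold is \emph{exhausted by 2-handlebodies} if each compact subset lies in the interior of an embedded compact 2-handlebody. The handle structures are not required to be compatible with one another.

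\begin{thm}\label{thm:split}
Every contractible open 4-manifold that is exhausted by 2-handlebodies splits.
\end{thm}

We give two further applications of Theorem~\ref{thm:split}: (1) to Stein surfaces, and (2) to contractible manifolds that need not be homeomorphic to $\rr^4$.

First, Gompf \cite{gompf:stein}, building on work of DeMichelis and Freedman \cite{df}, found uncountably many exotic $\rr^4$'s that admit Stein structures.

\begin{cor}\label{cor:stein}
Every contractible Stein surface splits. In particular, uncountably many pairwise nondiffeomorphic exotic $\rr^4$'s split.
\end{cor}

The manifold in Theorem~\ref{thm:main} is of a different kind. It is \emph{large}, meaning that one of its compact codimension-zero submanifolds does not embed in $S^4$. Many large exotic $\rr^4$'s need infinitely many 3-handles in any handle decomposition \cite{taylor}, so an exhaustion by 2-handlebodies is not evident in this setting. This is where the trace embedding lemma enters. We show that the trace of any topologically slice link embeds null-homotopically, with control on the complement, in the trace of another such link. The argument draws on Casson's observation that towers of immersed disks encode slicing problems for links \cite{casson}. Freedman and Taylor \cite{ft} used that observation to build their universal $\rr^4$.

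Second, splittings have been studied in the topological category under the name \emph{double $n$-space property}. Gabai \cite{gabai} showed that the Whitehead manifold has this property, and Garity, Repov\v{s}, and Wright \cite{grw} found contractible open 3-manifolds that do not. For $n\geq5$, the interiors of compact contractible manifolds have it by work of Ancel and Guilbault \cite{ag}. In dimension four, Sparks \cite{sparks} treated Mazur's manifold, a related infinite family, and their infinite boundary sums, using explicit decompositions of their spines. No condition on the 2-complex is needed:

\begin{cor}\label{cor:mazur}
The interior of every compact contractible 2-handlebody splits. So does the interior of any infinite boundary sum of such handlebodies.
\end{cor}

Finally, the word ``any'' in Kirby's problem can also be read as ``every''. Classical engulfing covers a simply connected 4-manifold without boundary by three open cells \cite{luft,os}. We show that one of these can be saved whenever the manifold is open, so the answer is yes on this reading as well.

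\begin{thm}\label{thm:two}
Every simply connected open 4-manifold is the union of two charts. In particular, this holds for every exotic $\rr^4$.
\end{thm}

The proofs of Theorems~\ref{thm:split} and \ref{thm:two} are engulfing arguments in which only graphs are engulfed. The second gives no control over the intersection of the charts, and we leave the following open:

\begin{ques*}
Does every exotic $\rr^4$ split? Is every exotic $\rr^4$ exhausted by 2-handlebodies?
\end{ques*}

\smallskip

\emph{Organization.} In \S\ref{sec:example}, we assemble the manifold of Theorem~\ref{thm:main} and prove the corollaries, taking two later results for granted. The first, on embedding one trace in another, is proved in \S\ref{sec:towers}. The second is Theorem~\ref{thm:split}, proved in \S\ref{sec:split}. In \S\ref{sec:colors}, we turn to manifolds with 3-handles and prove Theorem~\ref{thm:two}.

\smallskip

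\emph{Conventions.} Manifolds and embeddings are smooth unless we say otherwise, and corners are rounded without comment. An \emph{open} manifold is connected, noncompact, and without boundary. A \emph{$k$-handlebody} is a compact, connected, orientable 4-manifold built from handles of index at most $k$. A \emph{ball} is a copy of $B^4$. A link is \emph{slice} (resp.\ \emph{topologically slice}) if its components bound disjoint smooth (resp.\ locally flat) disks in $B^4$. We use two standard facts throughout.
\begin{enumerate}[label=(G\arabic*)]
\item By general position, homotopic embeddings of a finite graph in the interior of a 4-manifold are ambiently isotopic, relative to any subgraph fixed by the homotopy. Hence a null-homotopic 1-handlebody in the interior of a 4-manifold is standardly embedded in the interior of a ball.
\item By the disk theorem \cite{palais}, a union of balls $Q_1\subset\Int Q_2\subset Q_2\subset\Int Q_3\subset\cdots$ is diffeomorphic to $\rr^4$.
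\end{enumerate}

\section{The main example and proofs of corollaries}\label{sec:example}

Call an embedding $H\subset\Int H'$ of one zero-trace in another \emph{deep} if every loop in $\partial H'$ is null-homotopic in $H'\sm\Int H$. Proposition~\ref{prop:deep} below says that the zero-trace of any topologically slice link embeds deeply in the zero-trace of another topologically slice link.

List the isotopy classes of topologically slice links as $J_1,J_2,\ldots$, and set $H_1=X_0(J_1)$. Suppose that $H_i=X_0(L_i)$ has been defined, with $L_i$ topologically slice. The split union of $L_i$ and $J_{i+1}$ is topologically slice, and its zero-trace is $H_i\,\natural\,X_0(J_{i+1})$. Embed this deeply in the zero-trace $H_{i+1}$ of a topologically slice link $L_{i+1}$. The resulting embedding $H_i\subset\Int H_{i+1}$ is also deep. Let
\[
R=\bigcup_{i\geq1}H_i .
\]
This is an open 4-manifold containing every $X_0(J_i)$. We claim that:
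\begin{enumerate}
\item $R$ is contractible,
\item $R$ is simply connected at infinity, and
\item some $H_i$ does not embed in $S^4$.
\end{enumerate}

These claims give Theorem~\ref{thm:main}. Indeed, a contractible open 4-manifold that is simply connected at infinity is homeomorphic to $\rr^4$ \cite[Corollary~1.2]{freedman}. By (3), $R$ is not diffeomorphic to $\rr^4$. Since each $H_i$ is a 2-handlebody, $R$ splits by Theorem~\ref{thm:split}.

\smallskip

\textbf{Proof of (1)}: Each $H_i$ is homotopy equivalent to a wedge of 2-spheres, so it is enough to show that $H_2(H_i)\to H_2(H_{i+1})$ vanishes. A class in $H_2(H_{i+1})$ is determined by its intersection numbers with the cocores of the 2-handles. Let $\Delta$ be such a cocore, and let $z$ be a 2-cycle in $\Int H_i$. Since the embedding is deep, $\partial\Delta$ bounds a 2-chain $c$ in $H_{i+1}\sm\Int H_i$. Then $\Delta-c$ is a cycle and
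\[
z\cdot\Delta=z\cdot(\Delta-c).
\]
The framings and linking numbers of $L_{i+1}$ are all zero, so the intersection form of $H_{i+1}$ vanishes. Thus $z\cdot\Delta=0$. \hfill$\square$

\smallskip

\textbf{Proof of (2)}: The sets $N_i=R\sm\Int H_i$ form a cofinal sequence of neighborhoods of infinity. They are connected because $R$ and $\partial H_i$ are connected. Since $R$ and $H_{i+1}$ are simply connected, van Kampen's theorem shows that $\pi_1(N_{i+1})$ is normally generated by the image of $\pi_1(\partial H_{i+1})$. The latter group dies in $H_{i+1}\sm\Int H_i\subset N_i$. Hence $\pi_1(N_{i+1})\to\pi_1(N_i)$ is trivial. \hfill$\square$

\smallskip

\textbf{Proof of (3)}: The positive untwisted Whitehead double $K$ of the right-handed trefoil is topologically slice \cite[Theorem~11.7B]{fq} but not slice \cite{rudolph}. So $X_0(K)$ lies in some $H_i$, and by the trace embedding lemma it does not embed in $S^4$. \hfill$\square$

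\smallskip

Here is an informal preview of the two charts. Suppose for simplicity that each $H_i$ is the trace of a knot. Let $A_i$ be its 0-handle and let $B_i$ be its 2-handle, extended slightly into $A_i$, so that $A_i\cap B_i\cong S^1\times B^3$. The cocore of the next trace can be made to miss $A_i$ and to cross $B_i$ in parallel disks. Relative to that cocore, $B_i$ is only a thickened tree, so (G1) lets us move it into $B_{i+1}$. The crossings cancel algebraically, so $A_i\cap B_i$ is null-homotopic in $A_{i+1}\cap B_{i+1}$. The charts are $\bigcup A_i$ and $\bigcup B_i$. The full argument appears in \S\ref{sec:split}.

\begin{proof}[Proof of Corollary~\ref{cor:stein}]
A Stein surface has an exhausting Morse function whose critical points have index at most two \cite[Chapter~11]{gs}. Each compact set lies in the interior of a single component of some regular sublevel set, and this component is a 2-handlebody. Thus Theorem~\ref{thm:split} applies. The second statement follows because uncountably many diffeomorphism types of exotic $\rr^4$ admit Stein structures \cite[\S3]{gompf:stein}.
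\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mazur}]
The interior of a compact 2-handlebody is exhausted by the complements of open collars of its boundary. In an infinite boundary sum, each compact set lies in a finite boundary sum, which is again a 2-handlebody. In both cases the manifold is contractible, and Theorem~\ref{thm:split} applies.
\end{proof}

\section{Casson towers and the embedding lemma}\label{sec:towers}

This section recalls the trace embedding lemma and the facts we need about Casson towers. We then combine them to produce deep embeddings.

\subsection{The trace embedding lemma}

We use the following version for links; compare \cite[\S3]{hp}.

\begin{lem}[The trace embedding lemma]\label{lem:trace}
Let $Q$ be a ball in the interior of a 4-manifold $X$, and let $L\subset\partial Q$ be a link. The inclusion of $Q$ extends to an embedding $X_0(L)\hookrightarrow\Int X$ if and only if the components of $L$ bound disjoint disks in $\Int X\sm\Int Q$ that induce the zero-framing. In particular, $X_0(L)$ embeds in $S^4$ if and only if $L$ is slice.
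\end{lem}

\begin{proof}
Given the disks, take their tubular neighborhoods as the 2-handles. Given the embedding, take the cores of the 2-handles as the disks. When $X=S^4$, the complement of $\Int Q$ is a ball, the framing condition is automatic, and a link is slice exactly when its mirror is.
\end{proof}

\subsection{Casson towers}

A \emph{kinky handle} is a 2-handle with finitely many self-plumbings, at least one. Its boundary contains a framed \emph{attaching circle} and, for each plumbing, a framed circle called a \emph{tip}. A \emph{Casson tower of height one} is a kinky handle. A tower of height $n+1$ is obtained from one of height $n$ by attaching a kinky handle to each tip of the top stage. We use the usual framing conventions, for which the first two facts below hold \cite{casson}, \cite[\S2]{freedman}.

\begin{enumerate}[label=(T\arabic*)]
\item The attaching circle of a kinky handle is null-homotopic in the kinky handle. Attaching 2-handles along the tips turns it into a standard 2-handle with the same framed attaching circle.
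\item A Casson tower is a 1-handlebody. The tips of its top stage, suitably based, generate its fundamental group, and hence that of its boundary.
\item The attaching circle of a tower of height six bounds a locally flat, properly embedded disk in the tower \cite{freedman}. (Height four suffices \cite{cha-powell}.)
\item The zero-framed components of a topologically slice link are the attaching circles of disjoint, smoothly embedded Casson towers in $B^4$ of any prescribed height. Indeed, a neighborhood of each locally flat slice disk contains a Casson handle; see \cite[Proposition~2.2.4]{quinn} and \cite[Theorem~5.2]{gompf:open}.
\end{enumerate}

\begin{rem}\label{rem:kinky}
We record two consequences of (T1).

(a) A kinky handle attached to a ball $Q\subset S^4$, and embedded in $S^4\sm\Int Q$, has framing zero. Its union with $Q$ lies in $S^4$, so has vanishing intersection form, and attaching 2-handles along the tips does not change this form.

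(b) Let $h=D^2\times D^2$ be the 2-handle obtained by attaching 2-handles to the tips of a kinky handle. The belt circles of the added handles are null-homotopic in the solid torus $D^2\times S^1\subset\partial h$. Indeed, the winding number of such a circle is its linking number in $\partial h$ with the attaching circle. This vanishes, since the attaching circle is null-homotopic in the complement of the added cocores.
\end{rem}

\subsection{Embedding one trace in another}

The idea is to cut the middle stages of the towers out of $S^4$ and put 2-handles in their place. This makes the given link smoothly slice in the new manifold. Because the part removed is a 1-handlebody, the new manifold is itself a trace.

\begin{prop}\label{prop:deep}
For every topologically slice link $L$, there is a compact 4-manifold $H'$ such that
\begin{enumerate}[label=\normalfont(\alph*)]
\item $H'$ is the zero-trace of a topologically slice link,
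\item $\Int H'$ contains a copy $H$ of $X_0(L)$, and
\item every loop in $\partial H'$ is null-homotopic in $H'\sm\Int H$.
\end{enumerate}
\end{prop}

\textbf{Construction of $\boldsymbol{H'}$ and proof of (a)}: View $L$ in the boundary of a ball $Q\subset S^4$. By (T4), its components bound disjoint towers of height eight in $S^4\sm\Int Q$. Let $k$ be the union of their first stages, and let $k'$ be the union of their eighth stages. The stages in between form disjoint towers $T_1,\ldots,T_m$ of height six. These are attached along the tips $\gamma_1,\ldots,\gamma_m$ of $k$.

The union of $Q$ and all the towers is a regular neighborhood of a 2-complex, so its complement is connected. In that complement, choose $m-1$ disjoint 1-handles that join $T_1,\ldots,T_m$ into a boundary sum $T$. By (T2), $T$ is a 1-handlebody. Define
\[
H'=(S^4\sm\Int T)\cup h_1\cup\cdots\cup h_m\cup(\text{an external collar}),
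\]
where $h_j$ is a 2-handle attached along the framed circle $\gamma_j$, using the attaching region of $T_j$.

By (G1), $T$ is standardly embedded in $S^4$. So $S^4\sm\Int T$ consists of a ball $Q'$ and 2-handles attached along a zero-framed unlink $O\subset\partial Q'$. After an isotopy of this handle structure, the attaching regions of the $T_j$ miss these 2-handles and lie in $\partial Q'$. Thus $H'$ is obtained by attaching 2-handles to $Q'$ along the link
\[
L'=O\cup\gamma_1\cup\cdots\cup\gamma_m .
\]
The framing of $\gamma_j$ is zero by Remark~\ref{rem:kinky}(a), applied to $Q'$ and the first stage of $T_j$. Hence $H'\cong X_0(L')$.

Now look at $L'$ from the ball $S^4\sm\Int Q'$. The components of $O$ bound the cores of their 2-handles, which miss $T$. Each $\gamma_j$ bounds a locally flat disk in $T_j$ by (T3). These disks are disjoint, so $L'$ is topologically slice. \hfill$\square$

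\smallskip

\textbf{Proof of (b)}: By (T1), $k\cup h_1\cup\cdots\cup h_m$ is a disjoint union of standard 2-handles attached to $Q$ along the zero-framed link $L$. Their cores are smooth disks in $\Int H'\sm\Int Q$. As in Lemma~\ref{lem:trace}, the union
\[
H=Q\cup k\cup h_1\cup\cdots\cup h_m
\]
is a copy of $X_0(L)$. It lies in $\Int H'$ because of the external collar. \hfill$\square$

\smallskip

\textbf{Proof of (c)}: Write $W=H'\sm\Int H$. The manifold $\partial H'$ is obtained from $\partial T$ by surgery on the circles $\gamma_j$. Killing the belt circles of the $h_j$ in $\pi_1(\partial H')$ gives a quotient of $\pi_1(\partial T)$. By (T2), it follows that $\pi_1(\partial H')$ is normally generated by these belt circles and by the top-stage tips of the $T_j$.

Push both kinds of loops to the inner end of the collar; this is a homotopy in $W$. By Remark~\ref{rem:kinky}(b), each belt circle is null-homotopic in a solid torus contained in $\partial H\subset W$. Each top-stage tip is the attaching circle of a component of $k'$. It is null-homotopic in $k'$ by (T1), and $k'\subset W$. So $\pi_1(\partial H')\to\pi_1(W)$ is trivial. \hfill$\square$

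\section{Splittings for all unions of 2-handlebodies}\label{sec:split}

We now prove Theorem~\ref{thm:split}. We first describe how to cover a 2-handlebody by two thickened graphs that meet in a third.

\begin{defn}\label{def:marking}
Let $H$ be a 2-handlebody. Let $A$ be the union of its 0- and 1-handles, and let $h_j=d_j\times D^2$ be its 2-handles, with cores $d_j$. Choose a wedge of circles $\Gamma_0\subset\Int A$ of which $A$ is a regular neighborhood. Enlarge it to an embedded graph $\Gamma\subset A$ by adding, for each $j$, an arc from the wedge point to a point $p_j\in\partial d_j$. These arcs should meet $\partial A$ only at the points $p_j$. Let $I$ be a regular neighborhood in $A$ of $\Gamma\cup\bigcup_j\partial d_j$ that meets $\partial A$ in the attaching regions of the 2-handles, and set
\[
B=I\cup\bigcup_j h_j .
\]
We call these choices, including the handle decomposition, a \emph{marking} of $H$.
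\end{defn}

A marking has the following properties.
\begin{itemize}
\item We have $H=A\cup B$ and $I=A\cap B$, and each of $A$, $B$, and $I$ is a 1-handlebody.
\item Both $A$ and $B$ deformation retract to $\Gamma_0$. The group $\pi_1(I)$ is generated by the loops of $\Gamma_0$ and the attaching circles $\partial d_j$.
\item If $\Delta$ is the union of the cocores, then $H\sm\Delta$ deformation retracts to $A$ and $B\sm\Delta$ deformation retracts to $I$. In particular, $\pi_1(B\sm\Delta)\to\pi_1(H\sm\Delta)$ is onto.
\end{itemize}
When $H$ is a trace, $\Gamma_0$ is a point and both $A$ and $B$ are balls.

\begin{prop}\label{prop:step}
Let $H$ be a marked 2-handlebody embedded in the interior of a 2-handlebody $H'$. Suppose there is a ball $Q\subset\Int H'$ such that $A\subset\Int Q$ and each core $d_j$ is homotopic in $H'$, relative to its boundary, to a map into $Q$. Then $H'$ has a marking for which
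\begin{enumerate}[label=\normalfont(\alph*)]
\item $A$ lies in a ball contained in $\Int A'$,
\item $B$ lies in a ball contained in $\Int B'$, and
\item $I$ lies in a ball contained in $\Int I'$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a marking of $H'$. By the disk theorem, we may assume that $Q\subset\Int I'$. We will keep this marking and the ball $Q$ fixed, and move $H$ by isotopies compactly supported in $\Int H'$. At the end, we apply the inverse diffeomorphism to the marking instead.

Let $\Delta'=\bigcup_\ell\Delta'_\ell$ be the union of the cocores of $H'$. Using $Q$ as the basepoint, write
\[
G=\pi_1(B'\sm\Delta'),\qquad \pi=\pi_1(H'\sm\Delta'),
\]
and let $\rho\colon G\to\pi$ be the surjection induced by inclusion. For each $\ell$, choose a small oriented normal disk to $\Delta'_\ell$ and a path in $B'\sm\Delta'$ from $Q$ to its boundary. These determine a meridian $\mu_\ell\in G$ and a class $c_\ell\in\pi_2(H',H'\sm\Delta')$ with $\partial c_\ell=\rho(\mu_\ell)$. Let $N=\ker\rho$, and let $E\subset G$ be the normal closure of the meridians.

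\smallskip

\emph{Step 1: a word for each core.} Perturb $H$, relative to $A$, so that the cores $d_j$ are transverse to $\Delta'$. Fix $j$. For each point $q\in d_j\cap\Delta'$, let $\ell(q)$ be the index of the cocore containing $q$, and let $\epsilon(q)=\pm1$ be the sign of the intersection. Choose arcs $s_q\subset d_j$ from $p_j$ to the points $q$, disjoint except at $p_j$. Order the points by the order in which these arcs leave $p_j$.

Follow $s_q$ until it is close to $\Delta'_{\ell(q)}$. Then travel near that cocore to the chosen normal disk, and return to $Q$ along the chosen path. This gives an element $\omega_q\in\pi$, well defined up to right multiplication by powers of $\rho(\mu_{\ell(q)})$. With compatible orientations,
\begin{equation}\label{eq:core}
[d_j]=\prod_q\ \omega_q\cdot c_{\ell(q)}^{\epsilon(q)}\quad\text{in }\pi_2(H',H'\sm\Delta').
\end{equation}
Choose lifts $g_q\in G$ with $\rho(g_q)=\omega_q$, and set
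\begin{equation}\label{eq:word}
x_j=\prod_q\ g_q\,\mu_{\ell(q)}^{\epsilon(q)}\,g_q^{-1}\ \in E .
\end{equation}

We claim that $x_j\in[E,N]$. Conjugation induces an action of $\pi=G/N$ on $E/[E,N]$, and with this action $\rho\colon E/[E,N]\to\pi$ is a crossed module. Up to homotopy, $H'$ is obtained from $H'\sm\Delta'$ by attaching the 2-cells $c_\ell$. By Whitehead's theorem \cite[\S16]{whitehead}, $\pi_2(H',H'\sm\Delta')$ is the free crossed $\pi$-module on these cells. Hence there is a $\pi$-equivariant homomorphism
\[
\pi_2(H',H'\sm\Delta')\longrightarrow E/[E,N],\qquad c_\ell\longmapsto\mu_\ell .
\]
By \eqref{eq:core}, it sends $[d_j]$ to the class of $x_j$. But $[d_j]$ is trivial, since $d_j$ is homotopic into $Q$ relative to its boundary. This proves the claim.

\smallskip

\emph{Step 2: making the words trivial.} The group $[E,N]$ is normally generated in $G$ by the commutators $n\mu_\ell n^{-1}\mu_\ell^{-1}$ with $n\in N$. So $x_j^{-1}$ is a product of elements of the form
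\begin{equation}\label{eq:pair}
(g\,\mu_\ell\,g^{-1})\,(\tilde g\,\mu_\ell^{-1}\,\tilde g^{-1})\qquad\text{with }\rho(g)=\rho(\tilde g).
\end{equation}
(The set of such elements is closed under conjugation and inversion.)

For each factor \eqref{eq:pair}, push a finger of $d_j$ from a point near $p_j$, along a path in the class $\rho(g)$, and through $\Delta'_\ell$. By general position, the path can be taken to be embedded and otherwise disjoint from $A$, the cores, and $\Delta'$. So the move is realized by an ambient isotopy of $H$ that fixes $A$. It creates two intersection points of opposite sign. Join them to $p_j$ by arcs that run along the finger and come last in the ordering, with the positive point first. Both arcs determine the element $\rho(g)\in\pi$, so we may choose $g$ and $\tilde g$ as their lifts. This multiplies \eqref{eq:word} on the right by \eqref{eq:pair}.

After finitely many such moves, we have chosen arcs $s_q$ and lifts $g_q$ for which
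\[
x_j=1\in G\qquad\text{for every }j.
\]
Now make the 2-handles of $H$ thin outside $Q$, by an ambient isotopy fixing $A$ and the cores. We may then assume that $H\cap\Delta'$ is the union of the fibers $\{q\}\times D^2$ over the intersection points. At this stage $A$ still lies in $Q$, which misses $\Delta'$.

\smallskip

\emph{Step 3: moving $B$ into $B'$.} All remaining isotopies will preserve $\Delta'$. Consider the graph
\[
\Theta=\Gamma\cup\bigcup_q s_q ,
\]
where $q$ ranges over the intersection points of all the cores. The subgraph $\Gamma$ and short initial segments of the arcs $s_q$ lie in $Q\subset\Int B'$. Short terminal segments of the arcs lie near $\Delta'$, so they also lie in $\Int B'$.

Since $\rho(g_q)=\omega_q$, the rest of $s_q$ is homotopic in $\Int H'\sm\Delta'$, relative to its ends, to a path in $\Int B'\sm\Delta'$ whose associated meridian is $g_q\mu_{\ell(q)}g_q^{-1}\in G$. By (G1), applied in $\Int H'\sm\Delta'$, we can move the arcs to such paths by an ambient isotopy that fixes $\Gamma$ and a neighborhood of $\Delta'$. After applying this isotopy to $H$, we have $\Theta\subset\Int B'$.

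Recall that $B$ consists of a neighborhood of $\Gamma_0$ joined by tubes to the slightly extended handles $d_j\times D^2$. Shrink each extended disk $d_j$ into a neighborhood of $\{p_j\}\cup\bigcup_{q\in d_j}s_q$, fixing a smaller neighborhood, and then shrink all normal directions. This is an isotopy of $B$ within itself that fixes $\Theta$ and ends in an arbitrarily small neighborhood of $\Theta$. Throughout, the preimage of $\Delta'$ is the same union of fibers $\{q\}\times D^2$. So it extends to an ambient isotopy preserving $\Delta'$. After applying it to $H$, we have
\[
B\subset\Int B'\qquad\text{and}\qquad I\subset\Int B'\sm\Delta'.
\]

\emph{Step 4: the three balls.} The isotopies of Step 3 carry $Q$ to a ball in $\Int H'\sm\Delta'$ that contains $A$.

The graph $\Gamma$ has not moved, so it lies in the original ball $Q\subset\Int B'\sm\Delta'$. Since $B$ deformation retracts to $\Gamma_0$, it is null-homotopic in $\Int B'$. By (G1), it lies in a ball there.

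Next consider the generators of $\pi_1(I)$. The loops of $\Gamma_0$ are trivial in $G$ because they lie in $Q$. Within $B\sm\Delta'$, the circle $\partial d_j$ is homotopic to the ordered product of the meridians at the points $q$, based along the arcs $s_q$. So it represents $x_j=1$ in $G$. Thus $I$ is null-homotopic in $\Int B'\sm\Delta'$, and by (G1) it lies in a ball there.

The first and third balls are compact and miss $\Delta'$. Narrow the 2-handles of $H'$ toward their cocores until they miss both balls. This adds collars to $A'$ and $I'$ and leaves $B'$ unchanged. The result is again a marking, and it satisfies (a)--(c).
\end{proof}

\begin{rem}
If $H'$ is a trace, then $\pi$ is trivial and $E=N=G$. In that case, Step~1 says only that each core of $H$ meets each cocore of $H'$ algebraically zero times. This is the case used in Theorem~\ref{thm:main}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
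Let $M$ be contractible and exhausted by 2-handlebodies, and write it as a union of compact sets $C_1\subset C_2\subset\cdots$. Begin with any marked 2-handlebody $H_1\subset M$.

Suppose that $H_i$ has been chosen and marked. By (G1), $A_i$ lies in the interior of a ball $Q\subset M$. Since $\pi_2(M,Q)=0$, each core of $H_i$ is homotopic into $Q$ relative to its boundary. Choose a 2-handlebody $H_{i+1}\subset M$ whose interior contains $C_i$, $H_i$, $Q$, and these homotopies. Give it the marking provided by Proposition~\ref{prop:step}.

Set $U=\bigcup_i A_i$ and $V=\bigcup_i B_i$. Since both sequences are increasing,
\[
U\cup V=\bigcup_i H_i=M\qquad\text{and}\qquad U\cap V=\bigcup_i I_i .
\]
By Proposition~\ref{prop:step}, each of $U$, $V$, and $U\cap V$ is a union of balls, each contained in the interior of the next. All three are charts by (G2).
\end{proof}

\section{Colorings and 3-handles}\label{sec:colors}

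In this section we prove Theorem~\ref{thm:two}. It is convenient to work with a piecewise-linear structure compatible with the smooth one; see \cite{rs} for regular neighborhoods and handles. This loses nothing, since a smooth 4-manifold that is PL homeomorphic to $\rr^4$ is diffeomorphic to it. Facts (G1) and (G2) hold in this category as well.

Let $K$ be a compact codimension-zero submanifold of an open 4-manifold $M$. We call $K$ \emph{saturated} if no component of $M\sm K$ has compact closure. A \emph{coloring} of $K$ consists of the following data:
\begin{itemize}
\item submanifolds $A$ and $B$ with $K=A\cup B$, each a finite disjoint union of 1-handlebodies, and
\item a decomposition $\partial K=Y_A\cup Y_B$ into compact 3-manifolds meeting along their common boundary, with $Y_A\subset\partial A$ and $Y_B\subset\partial B$.
\end{itemize}
Either of $Y_A$ and $Y_B$ may be empty, and there is no condition on $A\cap B$. The proof alternates between two lemmas.

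\begin{lem}\label{lem:extend}
Suppose that $K'$ is obtained from $K$ by attaching collars and handles of index at most three. Then any coloring of $K$ gives a coloring of $K'$ with $A\subset A'$ and $B\subset B'$.
\end{lem}

\begin{proof}
A collar can be colored as a product, so consider a single handle $D^k\times D^{4-k}$ with $k\leq3$. Isotope its attaching sphere to be transverse to $Y_A\cap Y_B$, and make the handle thin. Its attaching region then meets $Y_A$ and $Y_B$ in products $F_A\times D^{4-k}$ and $F_B\times D^{4-k}$, where $S^{k-1}=F_A\cup F_B$.

View $D^k$ as a cobordism from $F_A$ to $F_B$, relative to their common boundary, and choose a handle decomposition ordered by index. Let $C_A$ be the union of a collar of $F_A$ and the handles of index at most one. Let $C_B$ be the closure of its complement. Turned upside down, the handles in $C_B$ have index at most $k-2\leq1$. So $C_B$ is likewise a collar of $F_B$ together with handles of index at most one. (For $k=3$, this is a relative Heegaard splitting.) Set
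\[
A'=A\cup(C_A\times D^{4-k}),\qquad B'=B\cup(C_B\times D^{4-k}).
\]
The new part of $A'$ meets $A$ exactly in $F_A\times D^{4-k}\subset\partial A$. Hence $A'$ is obtained from $A$ by adding a partial collar, 0-handles, and 1-handles. The same holds for $B'$. Color the new part of the boundary by $C_A\times\partial D^{4-k}$ and $C_B\times\partial D^{4-k}$.
\end{proof}

\begin{lem}\label{lem:engulf}
Let $M$ be simply connected, and let $K=A\cup B$ be saturated and colored, with $A$ and $B$ nonempty. Then there is a saturated, colored submanifold $K^+=A^+\cup B^+$ such that $A^+$ and $B^+$ are balls with $A\subset\Int A^+$ and $B\subset\Int B^+$.
\end{lem}

\begin{proof}
Join the components of $A$ by arcs to obtain a connected thickened graph. By (G1), it is standardly embedded in a ball, so its 1-handles can be canceled by disks in its complement. Thus there is a compact polyhedron $Z_A$ of dimension at most two such that regular neighborhoods of $P_A=A\cup Z_A$ are balls. Choose $Z_B$ and $P_B=B\cup Z_B$ in the same way.

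Triangulate $M$ so that $P_A$, $P_B$, and $P_A\cup P_B$ are full subcomplexes. Let $A^+$ be the union of the 4-cells dual to the vertices of $P_A$, and define $B^+$ similarly. These are regular neighborhoods of $P_A$ and $P_B$, so they are balls containing $A$ and $B$ in their interiors. Their union $K^+$ is a regular neighborhood of $K\cup Z_A\cup Z_B$.

Removing a polyhedron of codimension at least two does not disconnect any component of $M\sm K$. Hence the components of $M\sm K^+$ correspond to those of $M\sm K$, and none has compact closure. So $K^+$ is saturated.

Finally, $\partial K^+$ is a union of dual 3-cells. Let $Y_{A^+}$ be the union of those lying in $A^+$, and let $Y_{B^+}$ be the union of the others, which lie in $B^+$. The dual cells of a combinatorial manifold meet in general position. So these are 3-manifolds meeting along their common boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
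Write $M$ as a union of compact sets $C_1\subset C_2\subset\cdots$. We construct saturated, colored submanifolds $K_i=A_i\cup B_i$ in which $A_i$ and $B_i$ are balls. To begin, take $K_1=A_1=B_1$ to be any ball.

Given $K_i$, choose a compact codimension-zero submanifold $K'$ whose interior contains $K_i\cup C_i$. After adding the finitely many complementary components with compact closure, we may assume that $K'$ is saturated. Since $K_i$ is saturated, every component of $K'\sm\Int K_i$ meets $\partial K'$. So $K'$ can be built from $K_i$ without 4-handles. Extend the coloring over $K'$ using Lemma~\ref{lem:extend}, and let $K_{i+1}$ be the result of applying Lemma~\ref{lem:engulf} to $K'$. Then
\[
A_i\subset\Int A_{i+1},\qquad B_i\subset\Int B_{i+1},\qquad C_i\subset A_{i+1}\cup B_{i+1}.
\]
By (G2), $\bigcup_i A_i$ and $\bigcup_i B_i$ are charts, and together they cover $M$.
\end{proof}

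\end{document}
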